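\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\title{\Large\textbf{Optimal exponents for the approximation of a logistic Keller--Segel PDE by a branching particle system without cutoff}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavallazzi, Richard and Toma\v sevi\'c approximated the Keller--Segel PDE with logistic damping by branching particles that interact at range $N^{-\alpha}$. Their system carries cutoffs, their theorem requires $\alpha<\frac1{2d}$, and its best rate is $N^{-\frac1{2(d+1)}}$. We remove the cutoffs and find the exact exponent of convergence of the mollified empirical measure. For an even mollifier it is $\min\{2\alpha,\frac{1-\alpha d}2\}$ on the whole moderate range $\alpha<\frac1d$, and its maximum is $\frac2{d+4}$. We then go beyond moderate interactions. If a particle does not compete with itself, convergence holds at an algebraic rate for every $\alpha<\frac1{d-2}$, a threshold that cannot be improved in general. In the Kantorovich--Rubinstein distance, the empirical measure reaches the optimal exponent $\frac1d$.
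\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60K35, 60H30, 35K55, 35Q70.

\tableofcontents

\section{Introduction}

The Keller--Segel equation with logistic source models cells that diffuse, attract each other through a chemical signal, divide and compete. On $\R^d$, $d\ge2$, it is
\begin{equation}\label{eq:KS}
\partial_tu=\Delta u-\chi\nabla\cdot(u\,K*u)+\nu u-\mu u^2,\qquad K(x)=-\frac{x}{d\,|B(0,1)|\,|x|^d}.
\end{equation}
Attraction can cause blow-up, and competition works against it. Tello and Winkler~\cite{TW} proved on bounded domains that $\mu>\frac{d-2}d\chi$ excludes blow-up. Cavallazzi, Richard and Toma\v sevi\'c~\cite{CRT} extended this to mild solutions on $\R^d$.

\medskip

The main result of \cite{CRT} derives \eqref{eq:KS} from a system that starts with $N$ particles. Let $\mu^N$ be its empirical measure and $u^N$ the mollification of $\mu^N$ at scale $\eps=N^{-\alpha}$. Each particle diffuses with drift $\chi K*u^N$, divides at rate $\nu$ and dies at rate $\mu u^N$. In \cite{CRT} the drift and the death rate are truncated at a level that depends on $u$. Theorem~2 there bounds $u^N_t-u_t$ in $L^m(\Omega;L^1\cap L^r)$, $r>d$, by the initial error plus $N^{-\varrho'+\delta}$, where
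\[
\varrho'=\min\Big\{\alpha\Big(\gamma'-\frac dr\Big),\ \frac12-\alpha d\Big(1-\frac1r\Big)\Big\}<\frac1{2(d+1)},\qquad \frac dr\le\gamma'<1,
\]
under a condition that forces $\alpha<\frac1{2d}$. Removing the truncation in this norm is left open.

We work without truncation and prove three results.
\begin{itemize}
\item \emph{The exact exponent.} For every $\alpha<\frac1d$ and every even mollifier, the error $u^N-u$ has exponent $\min\{2\alpha,\frac{1-\alpha d}2\}$, with the supremum in time inside the expectation. We give a matching lower bound (Corollary~\ref{cor:moderate} and Proposition~\ref{prop:lower}). The best exponent rises from $\frac16$ to $\frac13$ for $d=2$, and from $\frac18$ to $\frac27$ for $d=3$.
\item \emph{The whole range of interactions.} Without self-competition, convergence holds for all $\alpha<\frac1{d-2}$, hence for all $\alpha$ in the plane (Theorem~\ref{th:density}). The interaction range may be far below the distance between neighbours, and the drift and death rates are then unbounded in $N$.
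\item \emph{The empirical measure.} For i.i.d.\ initial positions, $\mu^N$ converges in the Kantorovich--Rubinstein distance with exponent $\frac1d$ for an explicit range of $\alpha$ (Theorem~\ref{th:KR}). No measure with $O(N)$ atoms does better.
\end{itemize}

Moderate interactions go back to Oelschl\"ager~\cite{Oel}. The mild formulation that we use comes from Flandoli, Leimbach and Olivera~\cite{FLO}, and was made quantitative for singular kernels by Olivera, Richard and Toma\v sevi\'c~\cite{ORT}. For conservative Keller--Segel particles without cutoff, see \cite{ORT2} for almost sure convergence and \cite{CGH} for algebraic rates of propagation of chaos. Recently Cazacu, Richard and Toma\v sevi\'c~\cite{CaRT} reached the range $\alpha<\frac1d$ with exponent $\min\{\alpha,\frac{1-\alpha d}2\}$, uniformly in time. They treat confined conservative systems with a small kernel in $L^k$, $k>d$, which excludes $K$. Nguyen and Serfaty~\cite{NS} treat unregularised singular forces without noise or branching, by controlling mollifications of $\mu^N$ at all scales above $N^{-1/d}$. For the Coulomb force in $d\ge3$, their result holds for short times and well separated particles. Our use of several scales is in the same spirit.

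On the demographic side, Flandoli and Huang~\cite{FH} proved convergence without a rate when $\chi=0$ and $\alpha\le\frac1d$. Hammond and Rezakhanlou~\cite{HR} studied coagulating Brownian particles at the scale $\alpha=\frac1{d-2}$, where the reaction coefficient is renormalised.

\medskip

From \cite{HR,FH} we borrow the idea of applying It\^o's formula to a Green function summed over pairs of particles. In \cite{FH} the resulting errors are compared with independent branching Brownian motions. An attractive drift rules this out. Instead we bound all errors by a single occupation time of close pairs, multiplied by a small factor, and then absorb it (Lemma~\ref{lem:pairs}). We also use the classical symmetrisation of the Keller--Segel drift, as in \cite{FJ}. These tools show that the mollified empirical measure solves the mild equation up to a second-order error, with no smoothness assumption on $u_0$.

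\paragraph{Organisation of the paper.}
Section~\ref{sec:main} gives the setting and the statements. Section~\ref{sec:apriori} controls the local number of particles and the time spent by pairs at short distance. Section~\ref{sec:conv} proves the two theorems and the lower bounds.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Notations and standard properties}

\begin{itemize}[leftmargin=*]
\item For a function $f$ and a length $a>0$, set $f^a=a^{-d}f(\cdot/a)$. The heat semigroup is $P_t=e^{t\Delta}$, with kernel $G_t$. The fundamental solution of $-\Delta$ is $\Gamma$, so that $K=\nabla\Gamma$.
\item We fix $r\in(d,\infty]$ and write $\|f\|=\|f\|_{L^1}+\|f\|_{L^r}$. The Kantorovich--Rubinstein norm $\|\pi\|_0$ is the supremum of $\langle\pi,\varphi\rangle$ over $1$-Lipschitz functions with $|\varphi|\le1$.
\item Constants $C$, $c$ and those implied by $\lesssim$ do not depend on $N$.
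\item An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$. Following \cite{EKY}, we write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\delta>0$ we have $|X|\le N^\delta Y$ w.o.p. Unless parameters are said to be fixed, the inequality is meant for all times, points and particles simultaneously.
\end{itemize}

We use the usual heat kernel bounds and the potential estimates
\begin{equation}\label{eq:K}
\|K*f\|_{L^\infty}\lesssim\|f\|,\qquad \|K*f\|_{C^{1/2}}\lesssim\|f\|_{L^1\cap L^\infty},\qquad \|K*f\|_{W^{1,\infty}}\lesssim\|f\|_{L^1}+\|f\|_{C^{1/2}}.
\end{equation}
By Gr\"onwall's lemma we mean the following fact. If a bounded $f\ge0$ satisfies
$f(t)\le a+C\int_0^t(s^{-1/2}+(t-s)^{-1/2})f(s)\,\dd s$ on $[0,t_0]\subset[0,T]$, then $f\le C'a$ there, with $C'$ depending only on $C$ and $T$. To see it, take the supremum of $e^{-\Theta t}f(t)$ with $\Theta$ large.

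A martingale $M$ with $M_0=0$ and jumps bounded by $a$ satisfies \cite[Lemma 2.1]{vdG}
\[
\PP\big(\exists t:\ |M_t|\ge xa,\ \langle M\rangle_t\le a^2\big)\le2e^{-x^2/(2+2x)}.
\]
Now let $M$ be a sum of Brownian and compensated Poisson integrals. Let $J_t$ be the supremum up to time $t$ of the absolute value of the Poisson integrand. Suppose that $\langle M\rangle_T+J_T\le N^C$ w.o.p., as will always be the case. Truncating the integrand at $a$ and summing over the $O(\log N)$ relevant values $a=2^i/N$ gives
\begin{equation}\label{eq:mart}
M_t\prec\langle M\rangle_t^{1/2}+J_t+N^{-1},\qquad t\le T.
\end{equation}

\subsection{The logistic Keller--Segel PDE}

Let $\chi,\mu,\nu,\kappa\ge0$ and let $u_0$ be a bounded probability density. We allow an extra linear death rate $\kappa$, so the mild equation is $u_t=P_tu_0+\BB(u)_t$ with
\[
\BB(u)_t=\int_0^t\Big(-\chi\nabla\cdot P_{t-s}(u_s\,K*u_s)+P_{t-s}\big((\nu-\kappa)u_s-\mu u_s^2\big)\Big)\dd s .
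\]
We fix $T>0$ and a non-negative solution $u\in C([0,T];L^1)\cap L^\infty([0,T];L^\infty)$. For $\kappa=0$, by \cite[Theorem 1]{CRT}, $T$ may be any time below the maximal existence time, which is infinite if $\mu>\frac{d-2}d\chi$.

\subsection{The branching particle system}

Let $\theta$ be a smooth even probability density supported in $B(0,1)$, and let $\eps=N^{-\alpha}$. The system starts from $N$ particles at positions $\xi^1,\dots,\xi^N$, independent of the driving noises. Sums over $j$ and $k$ run over the particles alive, and $\mu^N_t=\frac1N\sum_k\delta_{X^k_t}$. Particle $k$ moves according to
\[
\dd X^k_t=\chi\,b_t(X^k_t)\,\dd t+\sqrt2\,\dd B^k_t,\qquad b_t=K*\theta^\eps*\mu^N_t,
\]
with independent Brownian motions $B^k$. At rate $\nu$ it is replaced by two particles at its position. It dies at rate
\[
\kappa_N+\frac\mu N\sum_{j\ne k}\theta^\eps(X^k_t-X^j_t),
\]
where $\kappa_N\ge0$ is deterministic. These events are driven by a Poisson measure, as in \cite[Section 2.3]{CRT}. Two choices of $\kappa_N$ matter most.
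\begin{itemize}
\item[(S)] \emph{With self-competition:} $\kappa_N=\mu\theta(0)N^{\alpha d-1}$. This is the system of \cite{CRT} with both cutoffs removed.
\item[(W)] \emph{Without self-competition:} $\kappa_N=0$. This coincides with (S) when $\theta(0)=0$.
\end{itemize}
The drift is Lipschitz between demographic events, and the population is dominated by $N$ independent Yule processes. So the system is well defined, and $\mathfrak m=\sup_{t\le T}\langle\mu^N_t,1\rangle$ has all moments bounded in $N$. Moreover $\mathfrak m\le2e^{\nu T}$ w.o.p.

\subsection{Quantitative approximation of the PDE}

We observe the system at a scale $h=N^{-\beta}$, which may differ from $\eps$, and set
\[
v_t=\theta^h*\mu^N_t,\qquad e_t=\|v_t-u_t\|.
\]
For $\beta=\alpha$, $v$ is the function $u^N$ of the introduction.

\begin{Assumption}\label{as:scales}
We have $\alpha>0$, $\alpha(d-2)<1$ and $0<\beta<\frac1d$. Moreover $|\kappa_N-\kappa|\lesssim N^{-\gamma}$ for some $\gamma\in(0,\infty]$.
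\end{Assumption}

For (W), take $\kappa=0$ and $\gamma=\infty$. For (S), take $\kappa=0$ and $\gamma=1-\alpha d$ if $\alpha<\frac1d$, and take $\kappa=\mu\theta(0)$ and $\gamma=\infty$ if $\alpha=\frac1d$. If $\alpha>\frac1d$ and $\mu\theta(0)>0$, system (S) dies out at once in the limit, because $\E\langle\mu^N_t,1\rangle\le e^{(\nu-\kappa_N)t}$.

\begin{Assumption}\label{as:init}
For every $p\ge1$, $\sup_N\E\langle\mu^N_0,|\cdot|^p\rangle<\infty$. Moreover, with $\ell=\max\{N^{-1/d},\min\{\eps,h\}\}$,
\[
\sup_x\mu^N_0(B(x,\ell))\prec\ell^d .
\]
\end{Assumption}

Define
\[
\varrho_0=\min\{2\alpha,\ 1-\alpha(d-2),\ \gamma\},\qquad \varrho=\min\Big\{\varrho_0,\ 2\beta,\ \frac{1-\beta d}2\Big\}.
\]

\begin{theorem}\label{th:density}
Under Assumptions~\ref{as:scales} and \ref{as:init}, there are $c_*,C_*>0$ such that, for every $\delta>0$, w.o.p.
\[
e_0\le c_*\quad\Longrightarrow\quad\sup_{t\le T}e_t\le C_*e_0+N^{-\varrho+\delta}.
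\]
If $e_0\le c_*$ w.o.p., then for all $m\ge1$ and $\delta>0$,
\begin{equation}\label{eq:moments}
\Big\|\sup_{t\le T}e_t\Big\|_{L^m(\Omega)}\le C_*\|e_0\|_{L^m(\Omega)}+C_{m,\delta}N^{-\varrho+\delta}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:moderate}
Consider system (S) with $\beta=\alpha<\frac1d$. Suppose that Assumption~\ref{as:init} holds and that $e_0\le c_*$ w.o.p. Then \eqref{eq:moments} holds for $e_t=\|u^N_t-u_t\|_{L^1\cap L^r}$ with
\[
\varrho=\min\Big\{2\alpha,\ \frac{1-\alpha d}2\Big\}.
\]
If $\theta$ is not assumed even, the same holds with $2\alpha$ replaced by $\alpha$.
\end{corollary}

In both cases $\varrho>\varrho'$. For even $\theta$, the choice $\alpha=\frac1{d+4}$ gives $\varrho=\frac2{d+4}$.

\begin{theorem}\label{th:KR}
Let $\alpha$ and $\kappa_N$ satisfy Assumption~\ref{as:scales}. Let the $\xi^k$ be i.i.d.\ with law $u_0$, and let $u_0$ have moments of all orders. Then for all $m\ge1$ and $\delta>0$,
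\[
\Big\|\sup_{t\le T}\|\mu^N_t-u_t\|_0\Big\|_{L^m(\Omega)}\le C_{m,\delta}\,N^{-\min\{1/d,\,\varrho_0\}+\delta}.
\]
\end{theorem}

The exponent equals $\frac1d$ for (S) when $\frac1{2d}\le\alpha\le\frac{d-1}{d^2}$, and for (W) when $\frac1{2d}\le\alpha\le\frac{d-1}{d(d-2)}$.

\begin{proposition}[Optimality]\label{prop:lower}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item In Corollary~\ref{cor:moderate}, let $\theta$ be even and let each $\xi^k$ have law $u_0$, as in \cite{CRT}. Then for $m\ge2$ and large $N$,
\[
\Big\|\sup_{t\le T}e_t\Big\|_{L^m(\Omega)}\gtrsim\|e_0\|_{L^m(\Omega)}+N^{-\varrho}.
\]
\item If $\alpha\ge\frac1d$ and the $\xi^k$ are i.i.d.\ with law $u_0$, then $\liminf_N\E\|u^N_0-u_0\|_{L^1}>0$.
\item W.o.p., $\|\mu^N_t-u_t\|_0\gtrsim N^{-1/d}$ for all $t\le T$.
\item Let $d\ge3$, $\alpha\ge\frac1{d-2}$ and $\chi=\nu=\kappa_N=\kappa=0$, with $\xi^k$ i.i.d.\ of law $u_0$. If $\mu$ is large enough, then $\liminf_N\E\langle\mu^N_t,1\rangle>\|u_t\|_{L^1}$ for all small $t>0$.
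\end{enumerate}
\end{proposition}

\begin{remark}[Initial conditions]\label{rk:iid}
Let the $\xi^k$ be i.i.d.\ with law $u_0$ having all moments. Bernstein's inequality on a fine grid gives Assumption~\ref{as:init} and
\begin{equation}\label{eq:iid}
\|\theta^h*(\mu^N_0-u_0)\|_{L^1\cap L^\infty}\prec(Nh^d)^{-1/2}.
\end{equation}
For the $L^1$ norm, note that w.o.p.\ no particle lies outside $B(0,N^\delta)$, and that the mass of $u_0$ there is $O(N^{-p})$ for all $p$. Hence $e_0\le c_*$ w.o.p.\ if $r<\infty$, or if $u_0$ is uniformly continuous. If $u_0\in W^{2,1}\cap W^{2,r}$, the whole right side of \eqref{eq:moments} is $O(N^{-\varrho+\delta})$.

For dependent positions and $\beta=\alpha$, Assumption~\ref{as:init} follows from \cite[Assumption 2]{CRT} when the regularity index $\gamma_0$ there exceeds $d/r$. The condition $e_0\le c_*$ is not needed in \cite{CRT}. Here it takes the place of the cutoffs.
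\end{remark}

\begin{remark}[What is not proved]
As in \cite{CRT}, our upper bounds lose a factor $N^\delta$. We do not prove that $\varrho_0$ is optimal in Theorem~\ref{th:KR} when $\varrho_0<\frac1d$. The counterexample in Proposition~\ref{prop:lower}(iv) has $\chi=0$, and we do not identify the limit when $\alpha\ge\frac1{d-2}$.
\end{remark}

\section{\emph{A priori} estimates on the particle system}\label{sec:apriori}

Assumptions~\ref{as:scales} and \ref{as:init} are in force. Set
\[
H=\max\{\eps,h\},\qquad \eps_0=\min\{\eps,\ell\},\qquad \lambda=\frac1{N\eps^{d-2}},\qquad \Lambda=H^2+\lambda .
\]
Then $N^{-1/d}\le\ell\le h\le H$ and $N^{-1}\le\Lambda\lesssim N^{-c}$. If $\eps<\ell$, then $\ell^d=1/N$. Let
\[
L=1+\sup_{t\le T}\|u_t\|,\qquad \tau=T\wedge\inf\{t:\|v_t\|>L\},\qquad \bar b_t=K*v_t,\qquad n_t=1+\|\theta^\ell*\mu^N_t\|_{L^\infty}.
\]
Before $\tau$ we have $|\bar b|\lesssim1$ by \eqref{eq:K}. On $[0,\tau]$ the mass is at most $L+1$.

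We use the weights $E_\sigma(y)=\sigma^{-d}\exp(-\sqrt{1+|y|^2/\sigma^2})$. They satisfy $|\nabla^iE_\sigma|\lesssim\sigma^{-i}E_\sigma$ for $i\le2$, and $E_\sigma(y)\le e^{|y-z|/\sigma}E_\sigma(z)$.

\subsection{The mild equation for the empirical measure}

For a kernel $F$ and a function $\psi$, write
\[
S_s(F,\psi)=\frac1{N^2}\sum_{j\ne k}F(X^k_s-X^j_s)\,\psi(X^k_s),
\]
the sum being over ordered pairs. Let $a\in\{\ell,h\}$, $t\le T$ and $x\in\R^d$. Set $\phi_s=(P_{t-s}\theta^a)(x-\cdot)$ and $\sigma_s=(a^2+t-s)^{1/2}$. Since $\theta$ is smooth with compact support,
\begin{equation}\label{eq:phi}
|\nabla^i\phi_s|\lesssim\sigma^{-i}E_\sigma(x-\cdot),\qquad i\le2,
\end{equation}
whenever $\sigma$ is comparable to $\sigma_s$. It\^o's formula, as in \cite[Section 4.1]{CRT}, gives
\begin{multline}\label{eq:mild}
\theta^a*\mu^N_t(x)=P_t(\theta^a*\mu^N_0)(x)+Z^a_t(x)\\
+\int_0^t\Big(\chi\langle\mu^N_s,b_s\cdot\nabla\phi_s\rangle+(\nu-\kappa_N)\langle\mu^N_s,\phi_s\rangle-\mu S_s(\theta^\eps,\phi_s)\Big)\dd s .
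\end{multline}
We take this identity as the pathwise definition of $Z^a$. For fixed $(t,x)$, $Z^a_t(x)$ is the terminal value of a martingale $(M^{t,x}_{t'})_{t'\le t}$. Its jumps are $O((Na^d)^{-1})$, and its bracket at time $t$ is
\[
V^a_t(x)=\frac1N\int_0^t\Big(\big\langle\mu^N_s,2|\nabla\phi_s|^2+(\nu+\kappa_N)\phi_s^2\big\rangle+\mu S_s(\theta^\eps,\phi_s^2)\Big)\dd s .
\]

\begin{lemma}\label{lem:Z}
For $t\le T$ and $|x|\le N$, we have $Z^a_t(x)\prec V^a_t(x)^{1/2}+(Na^d)^{-1}$.
\end{lemma}

\begin{proof}
By a union bound, \eqref{eq:mart} holds for all the martingales $M^{t,x}$ with $(t,x)$ in a grid of mesh $N^{-p}$. It\^o's formula expresses $M^{t,x}_{t'}$ pathwise, as in \eqref{eq:mild}. So $M^{t,x}_{t'}$ and its bracket are Lipschitz in $(t,x)$ for $t\ge t'$, with constant $N^C(1+\mathfrak m)^2$. Given any $(t',x')$, compare $Z^a_{t'}(x')=M^{t',x'}_{t'}$ with $M^{t,x}_{t'}$ for a neighbouring grid point with $t\ge t'$, and take $p$ large.
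\end{proof}

\subsection{Potentials of the empirical measure}

Call $F$ \emph{admissible} if it is the difference of two functions of the form $f^a$, where $\eps_0\le a\le H$ and $f$ belongs to a fixed finite set of smooth even probability densities supported in $B(0,3)$. Set
\[
\omega(z)=(|z|+\eps_0)^{2-d}(1+|z|/H)^{-2},\qquad \omega_1(z)=\frac{\omega(z)}{|z|+\eps_0}.
\]
An admissible $F$ satisfies
\begin{equation}\label{eq:green}
|K*F|\lesssim\omega_1,\qquad |\Gamma*F|\lesssim\omega\log N,\qquad |\Gamma*F(z)|\lesssim H^2|z|^{-d}\ \text{ for }|z|\ge6H.
\end{equation}
Indeed, for $|z|\le6H$ we bound each $f^a$ separately, and the logarithm is needed only when $d=2$. For $|z|\ge6H$ we expand the kernel to second order and use that $F$ has zero integral and zero first moments.

Let $\mathcal A$ consist of $\eps$ and of the numbers $2^{-i}\ell\ge\eps$, $i\ge0$. It has $O(\log N)$ elements. Omitting the time index, define for each particle
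\[
A^k=\frac1N\sum_{j\ne k}\omega_1(X^k-X^j),\qquad Q^k=1+\sum_{a\in\mathcal A}\frac{\#\{j\ne k:|X^j-X^k|\le a\}}{Na^d}.
\]
The total rate of division and death of particle $k$ is $O(Q^k)$.

\begin{lemma}\label{lem:pot}
The following bounds hold pathwise at every time $t\le\tau$, with $n=n_t$.
\begin{enumerate}[label=(\alph*)]
\item For all $x$ and $\sigma\ge\ell$,
\[
\langle\mu^N,E_\sigma(x-\cdot)\rangle+\|v\|_{L^\infty}\lesssim n,\qquad \|\nabla\bar b\|_{L^\infty}\lesssim n\log N,\qquad \langle\mu^N,\omega(x-\cdot)\rangle\lesssim n\Lambda\log N.
\]
\item We have $|b(X^k)-\bar b(X^k)|\lesssim A^k$ and $(A^k)^2\lesssim n^2\Lambda Q^k$. If $\eps\ge\ell$, then $Q^k\lesssim n$.
\item Let $\Xi$ be an odd vector field with $|\Xi|\lesssim\omega_1$. If $|\nabla\psi(y)-\nabla\psi(z)|\le|y-z|(\Psi(y)+\Psi(z))$ for all $y,z$, then
\[
|\langle\mu^N,(\Xi*\mu^N)\cdot\nabla\psi\rangle|\lesssim n\Lambda\log N\,\langle\mu^N,\Psi\rangle .
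\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $\theta$ is bounded below on some ball, $\mu^N(B(x,a))\lesssim na^d$ for all $a\ge\ell$.

(a) Sum over dyadic shells around $x$. For $\nabla\bar b$ use $|\nabla K*\theta^h(z)|\lesssim(|z|+h)^{-d}$, and use the total mass beyond distance $1$. For $\omega$, the ball of radius $\ell$ contributes $n\ell^d\eps_0^{2-d}\le n(\ell^2+\lambda)$. Each shell between $\ell$ and $1$ contributes $O(nH^2)$, and the remainder contributes $O(H^2)$.

(b) We have $b-\bar b=K*(\theta^\eps-\theta^h)*\mu^N$. The kernel $K*(\theta^\eps-\theta^h)$ is odd, so \eqref{eq:green} gives the first bound. The particles farther than $\ell$ from $X^k$ contribute $O(nH)$ to $A^k$. If $\eps\ge\ell$, the others contribute $O(n\ell)$, and also $\mathcal A=\{\eps\}$ and $Q^k\lesssim n$. If $\eps<\ell$, there are $O(n)$ other particles. By Cauchy--Schwarz, the square of their contribution is at most a constant times
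\[
\frac n{N^2}\sum_{j\ne k:\,|X^j-X^k|\le\ell}(|X^j-X^k|+\eps)^{2-2d}\lesssim\frac n{N^2}\sum_{a\in\mathcal A}a^{2-2d}\,\#\{j\ne k:|X^j-X^k|\le a\}\le n\lambda Q^k.
\]

(c) By oddness, the quantity is $\frac12\iint\Xi(y-z)\cdot(\nabla\psi(y)-\nabla\psi(z))\,\mu^N(\dd y)\mu^N(\dd z)$. Use $|z|\omega_1(z)\le\omega(z)$ and (a).
\end{proof}

If $|\nabla^i\psi|\lesssim\sigma^{-i}E_\sigma(x-\cdot)$ for $i=1,2$, then (c) applies with $\Psi=C\sigma^{-2}E_\sigma(x-\cdot)$. This follows from the mean value theorem when $|y-z|\le\sigma$, and from the triangle inequality otherwise. In the same way, (c) applies to $\psi=(1+|\cdot|^2)^{p/2}$ with $\Psi=C_p\psi$.

\subsection{Control of the local number of particles}

\begin{proposition}\label{prop:local}
For $t\le\tau$, we have $n_t\prec1$ and $\max_k|X^k_t|\prec1$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ so small that $N^{3\delta}\Lambda\to0$, and let $\tau'=\tau\wedge\inf\{t:n_t>N^\delta\}$. For $s<\tau'$, write $b=\bar b+(b-\bar b)$ and apply Lemma~\ref{lem:pot}(c):
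\begin{equation}\label{eq:drift}
|\langle\mu^N_s,b_s\cdot\nabla\psi\rangle|\lesssim\langle\mu^N_s,|\nabla\psi|\rangle+N^\delta\Lambda\log N\,\langle\mu^N_s,\Psi\rangle .
\end{equation}

\textbf{Step 1: Positions.} Take $\psi=(1+|\cdot|^2)^{p/2}$. By \eqref{eq:drift}, $e^{-C_pt}\langle\mu^N_t,\psi\rangle$ stopped at $\tau'$ is a non-negative supermartingale. Hence, for any $\delta'>0$,
\[
\PP\Big(\sup_{t\le\tau'}\max_k|X^k_t|>N^{\delta'}\Big)\le C_p\,N^{1-p\delta'}.
\]
Since $p$ is arbitrary, $\max_k|X^k_t|\prec1$ on $[0,\tau']$.

\textbf{Step 2: Density.} Use \eqref{eq:mild} with $a=\ell$ and $t\le\tau'$. By Step 1 it suffices to consider $|x|\le N$. Let $D=\mu\int_0^tS_s(\theta^\eps,\phi_s)\,\dd s\ge0$. From \eqref{eq:phi}, $\int_0^t\sigma_s^{-d-2}\dd s\lesssim\ell^{-d}$ and $N\ell^d\ge1$, we get $V^\ell_t(x)\lesssim N^\delta+D$. By Lemma~\ref{lem:Z}, w.o.p.
\[
Z^\ell_t(x)-D\le CN^{\delta/8}(N^\delta+D)^{1/2}-D\lesssim N^{5\delta/8}.
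\]
By \eqref{eq:drift}, the drift term in \eqref{eq:mild} is $O(n_s\sigma_s^{-1}+N^{2\delta}\Lambda\sigma_s^{-2}\log N)$. Since $\int_0^t\sigma_s^{-2}\dd s\lesssim\log N$ and $n_0\prec1$, w.o.p.
\[
n_t\lesssim N^{5\delta/8}+\int_0^t(t-s)^{-1/2}n_s\,\dd s,\qquad t\le\tau'.
\]
Gr\"onwall's lemma gives $n_t\lesssim N^{5\delta/8}$ on $[0,\tau']$. As $n$ is right-continuous, $\tau'=\tau$ w.o.p. Finally, $\delta$ can be arbitrarily small.
\end{proof}

From now on we drop the factors $n$ and $\log N$ in Lemma~\ref{lem:pot} and write $\prec$.

\subsection{Control of close pairs}

When $\eps<\ell$, the numbers $Q^k$ can be large. The next lemma shows that they are controlled on average in time, and that the competition kernel can be replaced by a wider one.

\begin{lemma}\label{lem:pairs}
Fix $x\in\R^d$, $\sigma\in[H,C]$ and an interval $I\subset[0,T]$ of length at most $\sigma^2$. Let $E^k_s=E_\sigma(x-X^k_s)$. Then
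\begin{equation}\label{eq:Q}
\QQ:=\int_{I\cap[0,\tau]}\frac1N\sum_kQ^k_sE^k_s\,\dd s\prec\sigma^2+\lambda .
\end{equation}
Fix also an admissible $F$ and a deterministic smooth function $\psi$ such that
\[
|\psi_s|+\sigma|\nabla\psi_s|+\sigma^2(|\nabla^2\psi_s|+|\partial_s\psi_s|)\lesssim E_\sigma(x-\cdot),\qquad s\in I.
\]
Then
\begin{equation}\label{eq:replace}
\int_{I\cap[0,\tau]}S_s(F,\psi_s)\,\dd s\prec\Lambda .
\end{equation}
The probability bounds are uniform in $x,\sigma,I,F$ and $\psi$.
\end{lemma}

\begin{proof}
\textbf{Step 1: It\^o's formula for pairs.} Let $\eta$ be a smooth even function equal to $1$ on $B(0,6)$ and supported in $B(0,7)$. Set $W=-\frac12\eta(\cdot/\sigma)\,(\Gamma*F)$. This function is even, and by \eqref{eq:green},
\[
|W|\lesssim\omega\log N,\qquad|\nabla W|\lesssim\omega_1,\qquad 2\Delta W=F+F',\qquad |F'|\lesssim H^2\sigma^{-d-2}\mathbf 1_{B(0,7\sigma)}.
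\]
Whenever $X^k-X^j$ lies in the support of $W$, the weights $E^j$ and $E^k$ are comparable. Write $\mathcal E=\frac1N\sum_kQ^kE^k$, and recall that $\frac1N\sum_kE^k\prec1$.

The process $U_s=S_s(W,\psi_s)$ satisfies $U_s\prec\Lambda$ by Lemma~\ref{lem:pot}(a). It\^o's formula gives
\[
\dd U_s=\big(S_s(F,\psi_s)+T_1+T_2+T_3+T_4\big)\,\dd s+\dd M_s,
\]
where $M$ is a martingale, $T_4$ is the compensator of the jumps, and
\begin{align*}
T_1&=S(F',\psi)+S(W,\partial_s\psi+\Delta\psi)+2\langle\mu^N,(\nabla W*\mu^N)\cdot\nabla\psi\rangle,\\
T_2&=\frac\chi{N^2}\sum_{j\ne k}\nabla W(X^k-X^j)\cdot\big(b(X^k)-b(X^j)\big)\psi(X^k),\\
T_3&=\chi\,S(W,b\cdot\nabla\psi).
\end{align*}

\textbf{Step 2: The error terms.} By Lemma~\ref{lem:pot}(a) and (c), $T_1\prec\Lambda\sigma^{-2}$. By (a) and (b),
\[
|b(X^k)-b(X^j)|\prec|X^k-X^j|+A^k+A^j.
\]
Exchanging $j$ and $k$ in the term with $A^j$, we get
\[
T_2\prec\Lambda+\frac1N\sum_k(A^k)^2E^k\prec\Lambda+\Lambda\mathcal E.
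\]
Next, $\sigma^{-1}|b(X^k)|\lesssim\sigma^{-2}+1+(A^k)^2\prec\sigma^{-2}+Q^k$, so $T_3\prec\Lambda(\sigma^{-2}+\mathcal E)$.

The death or division of particle $k$ changes $U$ by $O_\prec(\Lambda E^k/N)$. For a division, this includes the term $2N^{-2}W(0)\psi(X^k)$ of the two daughters, because $\omega(0)/N\le\langle\mu^N,\omega(X^k-\cdot)\rangle\prec\Lambda$. The rates are $O(Q^k)$, so $T_4\prec\Lambda\mathcal E$.

Finally, $\nabla_{X^k}U\prec N^{-1}(A^k+\Lambda/\sigma)E^k$ and $E^k\le\sigma^{-d}\le N$. Hence the Poisson integrand of $M$ is $O_\prec(\Lambda)$, and
\[
\frac{\dd\langle M\rangle_s}{\dd s}\prec\frac1{N^2}\sum_k\Big((A^k)^2+\frac{\Lambda^2}{\sigma^2}+\Lambda^2Q^k\Big)(E^k)^2\prec\frac{\Lambda\mathcal E}{N\sigma^d}+\frac{\Lambda^2}{\sigma^2}.
\]
Integrate over $I\cap[0,\tau]$ and apply \eqref{eq:mart} to $M$ started at $\inf I$. This yields
\begin{equation}\label{eq:absorb}
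\int_{I\cap[0,\tau]}S_s(F,\psi_s)\,\dd s\prec\Lambda+\Lambda\QQ+\Big(\frac{\Lambda\QQ}{N\sigma^d}\Big)^{1/2}.
\end{equation}

\textbf{Step 3: Absorption.} If $\eps\ge\ell$, then $Q^k\prec1$ and \eqref{eq:Q} is immediate. Let $\eps<\ell$. Fix a smooth even probability density $\zeta$, supported in $B(0,3)$ and positive on the closed unit ball. With $\psi=E_\sigma(x-\cdot)$,
\[
\mathcal E\prec1+\sum_{a\in\mathcal A}S(\zeta^a,\psi),\qquad S(\zeta^\ell,\psi)\prec1.
\]
Apply \eqref{eq:absorb} to each $F=\zeta^a-\zeta^\ell$ and sum over $a$. Since $N\sigma^d\ge1$,
\[
\QQ\prec\sigma^2+\Lambda+\Lambda\QQ+(\Lambda\QQ)^{1/2}.
\]
As $\QQ$ is finite and $\Lambda\lesssim N^{-c}$, the last two terms can be absorbed. So $\QQ\prec\sigma^2+\Lambda$, which is \eqref{eq:Q} because $\sigma\ge H$.

It follows that $\QQ\prec1$ and
\[
\frac{\QQ}{N\sigma^d}\prec\frac1{N\ell^{d-2}}+\lambda\le\ell^2+\lambda\le\Lambda .
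\]
Inserting both bounds in \eqref{eq:absorb} gives \eqref{eq:replace}.
\end{proof}

\section{Convergence of the particle system to the Keller--Segel PDE}\label{sec:conv}

\subsection{The mollified empirical measure as an approximate solution}

Write $Z=Z^h$, and define the remainder $R$ by
\begin{equation}\label{eq:approx}
v_t=P_tv_0+\BB(v)_t+Z_t+R_t .
\end{equation}

\begin{proposition}\label{prop:approx}
For $t\le\tau$,
\[
\|Z_t\|_{L^1\cap L^\infty}\prec(Nh^d)^{-1/2},\qquad \|R_t\|_{L^1\cap L^\infty}\prec N^{-\varrho_0}+h^2+(Nh^d)^{-1}.
\]
\end{proposition}

\begin{proof}
Fix $(t,x)$ and work on the event $\{t\le\tau\}$. Let $g_s=G_{t-s}(x-\cdot)$, so that $\phi_s=\theta^h*g_s$. By \eqref{eq:mild},
\begin{multline}\label{eq:R}
R_t(x)=\chi\int_0^t\big(\langle\mu^N_s,b_s\cdot\nabla\phi_s\rangle-\langle v_s,\bar b_s\cdot\nabla g_s\rangle\big)\dd s\\
-\mu\int_0^t\big(S_s(\theta^\eps,\phi_s)-\langle v_s^2,g_s\rangle\big)\dd s+(\kappa-\kappa_N)\int_0^t\langle v_s,g_s\rangle\,\dd s .
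\end{multline}
The last term is $O_\prec(N^{-\gamma})$. When $t-s\ge h^2$, $g_s$ also satisfies \eqref{eq:phi}.

\textbf{Step 1: The drift.} The first integrand is
\[
\big\langle\mu^N,(b-\theta^h*\bar b)\cdot\nabla\phi\big\rangle+\langle\mu^N,\mathcal C\rangle,\qquad \mathcal C(y)=\int\theta^h(y-p)\big(\theta^h*\bar b(y)-\bar b(p)\big)\cdot\nabla g(p)\,\dd p .
\]
We have $b-\theta^h*\bar b=K*F*\mu^N$ for the admissible kernel $F=\theta^\eps-(\theta*\theta)^h$. By Lemma~\ref{lem:pot}(c), the first term is $O_\prec(\Lambda\sigma_s^{-2})$.

In $\mathcal C$, the difference of drifts is $O_\prec(h)$, and it has zero average against $\theta^h(y-p)\,\dd p$. For $t-s\ge h^2$ we may therefore replace $\nabla g(p)$ by $\nabla g(p)-\nabla g(y)$, which gives $\langle\mu^N,\mathcal C\rangle\prec h^2\sigma_s^{-2}$. For $t-s<h^2$ we use
$\langle\mu^N,\mathcal C\rangle\prec h\langle v,|\nabla g|\rangle\prec h(t-s)^{-1/2}$.
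So the first integral in \eqref{eq:R} is $O_\prec(\Lambda)$.

\textbf{Step 2: The competition.} Split $[0,t]$ into $I_0=\{t-s\le H^2\}$ and the $O(\log N)$ intervals $I_i=\{4^{i-1}H^2\le t-s\le4^iH^2\}$, $i\ge1$.

On $I_0$ we have $\int_{I_0}\langle v^2,g\rangle\,\dd s\prec H^2$ and $\int_{I_0}S(\theta^\eps,\phi)\,\dd s\prec\Lambda$. The second bound follows from \eqref{eq:Q} with $\sigma=h$ if $h\ge\eps$, and from $Q^k\prec1$ if $h<\eps$.

On $I_i$, $i\ge1$, Lemma~\ref{lem:pairs} applies with $\sigma=2^iH$ and $\psi=\phi$, because $\partial_s\phi=-\Delta\phi$. By \eqref{eq:replace}, we may replace $\theta^\eps$ by $(\theta*\theta)^h$ at a cost $O_\prec(\Lambda)$. Adding the terms $j=k$ to the sum then costs $O_\prec((Nh^d)^{-1})$. It remains to bound
\[
\iiint\theta^h(p-y)\,\theta^h(p-z)\,\big(\phi(y)-g(p)\big)\,\dd p\,\mu^N(\dd y)\,\mu^N(\dd z).
\]
Since $\theta$ is even, the weight is invariant under $y\leftrightarrow z$ and under $p\mapsto y+z-p$. So $\phi(y)-g(p)$ can be replaced by
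\[
\tfrac12\big(\phi(y)+\phi(z)\big)-\tfrac12\big(g(p)+g(y+z-p)\big).
\]
Both averages equal $g(\frac{y+z}2)+O(h^2\sigma_s^{-2}E_{\sigma_s}(x-y))$, by Taylor's formula and the evenness of $\theta$. The triple integral is therefore $O_\prec(h^2\sigma_s^{-2})$. Altogether,
\begin{equation}\label{eq:Rpoint}
R_t(x)\prec\Lambda+N^{-\gamma}+(Nh^d)^{-1}.
\end{equation}

\textbf{Step 3: The bracket.} Summing \eqref{eq:Q} over the $I_i$, $i\ge1$, and adding the bound on $I_0$ gives $\int_0^tS(\theta^\eps,\phi)\,\dd s\prec1$. Since $\phi\lesssim h^{-d}$,
\begin{equation}\label{eq:Vpoint}
V^h_t(x)\prec\frac1N\int_0^t\sigma_s^{-d-2}\,\dd s+\frac1{Nh^d}\prec\frac1{Nh^d}.
\end{equation}

\textbf{Step 4: Uniformity.} By a union bound, \eqref{eq:Rpoint} and \eqref{eq:Vpoint} hold on a grid of mesh $N^{-p}$ in $\{t\le\tau,\ |x|\le N\}$. The function $R$ is a time integral of $P_{t-s}$ and $\nabla P_{t-s}$ applied to functions bounded by $N^C(1+\mathfrak m)^2$. It is thus $\frac14$-H\"older in $(t,x)$ with a constant of that form, and so is $V^h$. Both bounds therefore extend to all $t\le\tau$ and $|x|\le N$. Lemma~\ref{lem:Z} then gives $Z_t(x)\prec(Nh^d)^{-1/2}$ there.

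For $\delta\in(0,1)$, w.o.p.\ all particles stay in $B(0,N^{\delta/2})$ up to time $\tau$. Then \eqref{eq:mild} and \eqref{eq:R} give $|Z_t(x)|+|R_t(x)|\le N^Ce^{-c|x|^2}$ for $|x|\ge N^\delta$. This proves the $L^\infty$ bounds. The $L^1$ bounds follow with an extra factor $N^{d\delta}$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Convergence of the density: Proof of Theorem~\ref{th:density} and Corollary~\ref{cor:moderate}}

For $s<\tau$ we have $\|u_s\|,\|v_s\|\le L$. By \eqref{eq:K}, $\|v_s\,K*v_s-u_s\,K*u_s\|\lesssim e_s$. By H\"older's inequality, $v_s^2-u_s^2$ has norm $O(e_s)$ in $L^1\cap L^{r/2}$. Moreover $P_t$ maps $L^{r/2}$ to $L^r$ with norm $O(t^{-d/(2r)})$, and $d/(2r)<\frac12$. Hence
\begin{equation}\label{eq:lip}
\|\BB(v)_t-\BB(u)_t\|\lesssim\int_0^t(t-s)^{-1/2}e_s\,\dd s,\qquad t\le\tau .
\end{equation}
By \eqref{eq:approx} and Gr\"onwall's lemma, there is a deterministic $C_*$ such that
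\[
\sup_{t\le\tau}e_t\le C_*\Big(e_0+\sup_{t\le\tau}\|Z_t+R_t\|\Big).
\]
The last supremum is $O_\prec(N^{-\varrho})$ by Proposition~\ref{prop:approx}. Set $c_*=1/(4C_*)$. W.o.p., $e_0\le c_*$ implies $e_\tau\le\frac12$, hence $\|v_\tau\|<L$, and hence $\tau=T$ by right-continuity. This proves the first assertion. On the exceptional event we use $e_t\lesssim1+h^{-d}\mathfrak m$ and the Cauchy--Schwarz inequality, which gives \eqref{eq:moments}.

\medskip

For even $\theta$, Corollary~\ref{cor:moderate} is the case $\beta=\alpha$, $\gamma=1-\alpha d$. Now let $\theta$ be general. Here $\eps=\ell=h=H$ and $b=\bar b$. Section~\ref{sec:apriori} used the evenness of $\theta$ only to bound $b-\bar b$, so it remains valid. Only Steps 1 and 2 of Proposition~\ref{prop:approx} change.

The drift integrand in \eqref{eq:R} is $\langle\theta^h*(\bar b\mu^N)-\bar bv,\nabla g\rangle$. It is $O_\prec(h(t-s)^{-1/2})$, because $\nabla\bar b\prec1$. For the competition, the bound on $I_0$ is unchanged. Let $\check\theta=\theta(-\,\cdot)$ and $\bar\theta=\frac12(\theta+\check\theta)$. For $t-s\ge h^2$, first-order expansions of $\phi$ and $g$ give
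\[
S(\theta^h,\phi)-\langle v^2,g\rangle=S\big(\bar\theta^h-(\theta*\check\theta)^h,\phi\big)+O_\prec\big(h\sigma_s^{-1}+(Nh^d)^{-1}\big).
\]
The kernel on the right is admissible, so \eqref{eq:replace} applies. Thus $R\prec h+(Nh^d)^{-1}$, and the rest of the proof is the same.\qed

\subsection{Convergence of the empirical measure: Proof of Theorem~\ref{th:KR}}

Take $r=2d$. By Remark~\ref{rk:iid} and the previous proof, $\tau=T$ w.o.p.\ for each fixed $\beta\in(0,\frac1d)$. We shall use finitely many values of $\beta$ at a time. Let $f_t=\mu^N_t-u_t$ and $\mathfrak b=N^{-\varrho_0}$. For $h=N^{-\beta}$, set
\[
Y^h_t=P_t(\theta^h*f_0)+Z^h_t,\qquad y_t=P_t(\theta^h*u_0-u_0),\qquad D=\BB(v)-\BB(u),\qquad z=\BB(u)-\theta^h*\BB(u).
\]
Then \eqref{eq:approx} gives
\begin{equation}\label{eq:split}
w:=v-u=Y^h+R+D+y,\qquad \theta^h*f=Y^h+R+D+z .
\end{equation}
By \eqref{eq:mild}, $Y^h_t=\theta^h*Y_t$ for a signed measure $Y_t$ that does not depend on $h$. By \eqref{eq:iid} and Proposition~\ref{prop:approx}, $\|Y^h_t\|\prec(Nh^d)^{-1/2}$. The heat kernel bounds and the evenness of $\theta$ give
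\begin{gather*}
\|y_t\|\lesssim\frac h{\sqrt{t+h^2}},\qquad \|z_t\|\lesssim\int_0^T\min\Big\{\frac1{\sqrt s},\frac hs\Big\}\dd s\lesssim h\log N,\\
\|y_t\|_0\lesssim\frac{h^2}{\sqrt{t+h^2}},\qquad\|z_t\|_0\lesssim\int_0^T\min\Big\{1,\frac{h^2}s\Big\}\dd s\lesssim h^2\log N .
\end{gather*}

\textbf{Step 1: Strong bounds at each scale.} Insert \eqref{eq:split} in \eqref{eq:lip}. Since $\int_0^t(t-s)^{-1/2}\|y_s\|\,\dd s\lesssim h$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:scale}
\|D_t\|+\|\theta^h*f_t\|\prec(Nh^d)^{-1/2}+h+\mathfrak b .
\end{equation}

\textbf{Step 2: Summing over scales.} Let $\pi$ be a finite signed measure and let $h_0>\dots>h_q$. Telescope with the identity
$\theta^{a}*\theta^{a}-\theta^{a'}*\theta^{a'}=(\theta^{a}-\theta^{a'})*(\theta^{a}+\theta^{a'})$, and move the first factor onto the Lipschitz test function. This gives
\begin{equation}\label{eq:tele}
\|\pi\|_0\lesssim\|\theta^{h_0}*\pi\|_0+\sum_{i<q}h_i\big(\|\theta^{h_i}*\pi\|_{L^1}+\|\theta^{h_{i+1}}*\pi\|_{L^1}\big)+h_q\,|\pi|(\R^d).
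\end{equation}
We use it with a fixed number of scales such that $h_i/h_{i+1}\le N^\delta$. Note that $a(Na^d)^{-1/2}\le N^{-1/d}$ for $a\ge N^{-1/d}$.

From now on let $h=N^{-1/(d+2)}$, so that $(Nh^d)^{-1}=h^2\le N^{-1/d}$. Apply \eqref{eq:tele} to $\pi=Y^h_t$, with scales from $N^{-\delta}$ down to $h$, and use $\|\theta^a*Y^h_t\|_{L^1}\le\|Y^a_t\|_{L^1}$. As $\delta$ is arbitrary, $\|Y^h_t\|_0\prec N^{-1/d}$. Also $\|R_t\|_0\prec h^2+\mathfrak b$.

\textbf{Step 3: Stability in the weak norm.} The mild equation gives $\|u_s\|_{C^{1/2}}\lesssim s^{-1/4}$. By \eqref{eq:K}, the same bound holds for $u_s\,K*u_s$. Using the mild equation again, with $\|\nabla^2P_t\varphi\|_{L^\infty}\lesssim t^{-3/4}\|\varphi\|_{C^{1/2}}$, we get $\|\nabla u_s\|_{L^\infty}\lesssim s^{-1/2}$.

Let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$, and let $\psi_s=P_{t-s}\varphi$. Expanding $\BB(u+w)$ gives
\begin{gather*}
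\langle D_t,\varphi\rangle=\int_0^t\big(\langle w_s,\Phi_s\rangle+O(\|w_s\|^2)\big)\dd s,\\
\Phi_s=\chi(K*u_s)\cdot\nabla\psi_s-\chi\sum_{i=1}^dK_i*(u_s\,\partial_i\psi_s)+(\nu-\kappa-2\mu u_s)\psi_s .
\end{gather*}
We have $\|\nabla^2\psi_s\|_{L^\infty}\lesssim(t-s)^{-1/2}$ and $\|u_s\nabla\psi_s\|_{C^{1/2}}\lesssim s^{-1/4}+(t-s)^{-1/4}$. So \eqref{eq:K} yields $\|\Phi_s\|_{W^{1,\infty}}\lesssim k(t,s):=s^{-1/2}+(t-s)^{-1/2}$.

By \eqref{eq:split} and \eqref{eq:scale}, $\|w_s\|\prec h(s+h^2)^{-1/2}+\mathfrak b$, so $\int_0^T\|w_s\|^2\dd s\prec h^2+\mathfrak b$. Also $\int_0^tk(t,s)\|y_s\|_0\,\dd s\lesssim h^2\log N$. With Step 2,
\[
\|D_t\|_0\le O_\prec(N^{-1/d}+\mathfrak b)+C\int_0^tk(t,s)\|D_s\|_0\,\dd s .
\]
Gr\"onwall's lemma and \eqref{eq:split} give $\|\theta^h*f_t\|_0\prec N^{-1/d}+\mathfrak b$.

\textbf{Step 4: Conclusion.} Apply \eqref{eq:tele} to $\pi=f_t$, with scales from $h$ down to $N^{-1/d+\delta}$, and use \eqref{eq:scale} at each scale. This gives $\sup_{t\le T}\|f_t\|_0\prec N^{-1/d}+\mathfrak b$. The moment bound follows from $\|f_t\|_0\le\mathfrak m+\|u_t\|_{L^1}$.\qed

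\subsection{Lower bounds: Proof of Proposition~\ref{prop:lower}}

(i) Let $\bar e=\sup_{t\le T}e_t\ge e_0$. Fix $\xi\ne0$ where the Fourier transform $\hat u_0$ does not vanish. Since $\E u^N_0=\theta^\eps*u_0$,
\[
\E e_0\ge\|\theta^\eps*u_0-u_0\|_{L^1}\ge|\hat u_0(\xi)|\,|1-\hat\theta(\eps\xi)|\gtrsim\eps^2 .
\]
This settles the case $\alpha\le\frac1{d+4}$. Let $\alpha>\frac1{d+4}$, and suppose that $\E\bar e^2=o((N\eps^d)^{-1})$ along a subsequence. Then $\E\langle\mu^N_s,1\rangle\ge\frac12$ on some fixed interval $[0,t]$. Keeping only the Brownian part of the bracket,
\[
\E\|Z_t\|_{L^2}^2=\int\E V^\eps_t(x)\,\dd x\ge\frac1N\int_0^t\|\nabla P_s\theta^\eps\|_{L^2}^2\,\dd s=\frac{\|\theta^\eps\|_{L^2}^2-\|P_t\theta^\eps\|_{L^2}^2}{2N}\gtrsim\frac1{N\eps^d}.
\]
On the other hand, \eqref{eq:approx} and \eqref{eq:lip} give $\|Z_t\|\lesssim\bar e+\|R_t\|$ w.o.p., while $\|Z_t\|\le N^C(1+\mathfrak m)^2$ always. Moreover $\|R_t\|\prec\eps^2+(N\eps^d)^{-1}\lesssim N^{-c}(N\eps^d)^{-1/2}$. Hence $\E\|Z_t\|_{L^2}^2=o((N\eps^d)^{-1})$, a contradiction.

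(ii) If $N\eps^d\le1$, then for large $N$ and every $x$, the ball $B(x,\eps)$ is empty with probability at least $(1-C/N)^N\ge c$. So $\E|u^N_0(x)-u_0(x)|\ge c\,u_0(x)$.

(iii) Integrating the mild equation gives
\begin{equation}\label{eq:mass}
\frac{\dd}{\dd t}\|u_t\|_{L^1}=(\nu-\kappa)\|u_t\|_{L^1}-\mu\|u_t\|_{L^2}^2 ,
\end{equation}
so $\|u_t\|_{L^1}\ge c$ on $[0,T]$. W.o.p.\ there are at most $2e^{\nu T}N$ particles. For a small constant $c'$, the balls of radius $c'N^{-1/d}$ around them carry at most half the mass of $u_t$. Test $u_t-\mu^N_t$ against $\min\{\mathrm{dist}(\cdot,\mathrm{supp}\,\mu^N_t),\,c'N^{-1/d}\}$.

(iv) The particles follow independent Brownian motions, which we continue after their deaths. The difference of two of them has density at most $\|u_0\|_{L^\infty}$ at all times. So the expected time that they spend within distance $2\eps$ during $[0,t+\eps^2]$ is at most $C_d\|u_0\|_{L^\infty}(t+\eps^2)\eps^d$. Given that they come within distance $\eps$ before time $t$, this expected time is at least $c_d\eps^2$, by the strong Markov property. A particle can die only when another one is within distance $\eps$. Therefore
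\[
\E\langle\mu^N_t,1\rangle\ge1-C_d'\|u_0\|_{L^\infty}(t+\eps^2)\,N\eps^{d-2},\qquad N\eps^{d-2}\le1 .
\]
By \eqref{eq:mass}, $\|u_t\|_{L^1}=1-\mu t\|u_0\|_{L^2}^2+o(t)$. The claim follows as soon as $\mu\|u_0\|_{L^2}^2>C_d'\|u_0\|_{L^\infty}$.\qed

\begin{thebibliography}{99}
\bibitem{CGH} J.~A. Carrillo, S.~Guo and A.~Holzinger, \emph{Propagation of chaos for multi-species moderately interacting particle systems up to Newtonian singularity}, arXiv:2501.03087.
\bibitem{CRT} T.~Cavallazzi, A.~Richard and M.~Toma\v sevi\'c, \emph{Quantitative approximation of a Keller--Segel PDE by a branching moderately interacting particle system and suppression of blow-up}, arXiv:2512.20504.
\bibitem{CaRT} N.~Cazacu, A.~Richard and M.~Toma\v sevi\'c, \emph{Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates}, arXiv:2610.15852.
\bibitem{EKY} L.~Erd\H os, A.~Knowles and H.-T. Yau, \emph{Averaging fluctuations in resolvents of random band matrices}, Ann. Henri Poincar\'e 14 (2013).
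\bibitem{FH} F.~Flandoli and R.~Huang, \emph{The KPP equation as a scaling limit of locally interacting Brownian particles}, arXiv:2101.01031.
\bibitem{FLO} F.~Flandoli, M.~Leimbach and C.~Olivera, \emph{Uniform convergence of proliferating particles to the FKPP equation}, J. Math. Anal. Appl. 473 (2019).
\bibitem{FJ} N.~Fournier and B.~Jourdain, \emph{Stochastic particle approximation of the Keller--Segel equation and two-dimensional generalization of Bessel processes}, Ann. Appl. Probab. 27 (2017).
\bibitem{vdG} S.~van de Geer, \emph{Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes}, Ann. Statist. 23 (1995).
\bibitem{HR} A.~Hammond and F.~Rezakhanlou, \emph{The kinetic limit of a system of coagulating Brownian particles}, Arch. Ration. Mech. Anal. 185 (2007).
\bibitem{NS} Q.~H. Nguyen and S.~Serfaty, \emph{Singular mean-field limits via a multiscale mollification metric}, arXiv:2607.10686.
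\bibitem{Oel} K.~Oelschl\"ager, \emph{A law of large numbers for moderately interacting diffusion processes}, Z. Wahrsch. Verw. Gebiete 69 (1985).
\bibitem{ORT} C.~Olivera, A.~Richard and M.~Toma\v sevi\'c, \emph{Quantitative particle approximation of nonlinear Fokker--Planck equations with singular kernel}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023).
\bibitem{ORT2} C.~Olivera, A.~Richard and M.~Toma\v sevi\'c, \emph{Quantitative approximation of the Burgers and Keller--Segel equations by moderately interacting particles}, arXiv:2004.03177.
\bibitem{TW} J.~I. Tello and M.~Winkler, \emph{A chemotaxis system with logistic source}, Comm. Partial Differential Equations 32 (2007).
\end{thebibliography}

\end{document}
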